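\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{example}{Example}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\s}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Inverses in finite alternative loops]{Inverses in Finite Alternative Loops: An Equational Solution of Smith's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A loop is alternative if it satisfies $x(xy)=(xx)y$ and $(xy)y=x(yy)$. Infinite alternative loops need not have two-sided inverses, and W.~D.~Smith asked in 2004 whether the same can happen in a finite one. We show that it cannot. More generally, an element of an alternative loop has a two-sided inverse as soon as one of its positive left or right powers is the neutral element. We also find all $n\ge1$ for which the $n$th left and right powers agree in every alternative loop, and give a finite counterexample for every other $n$. No proof relies on a computer.
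\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper has two aims. The first is to prove that every finite alternative loop has two-sided inverses, which settles a problem of Warren D.~Smith. The second is to decide, for every $n\ge 1$, whether the alternative laws force the $n$th left power of an element to equal its $n$th right power.

Our arguments resemble in outline the method by which Phillips and Vojt\v{e}chovsk\'y classified the quasigroups of Bol-Moufang type \cite{PV}. One names the identities of a family in such a way that duality can be read off from the names, and then treats each identity in one of two ways:
\begin{enumerate}
\item[(i)] derive it by substitution and cancellation, using divisions even if the identity mentions only multiplication, or
\item[(ii)] exhibit a finite model in which it fails.
\end{enumerate}

The method cannot be applied directly to the identity ``left inverse equals right inverse'', since this identity fails in some infinite alternative loops. We work instead with an infinite family of identities between powers of one element. The derivations (i) are organized into a single induction, and the models (ii) come from a single construction. Finiteness enters only afterwards, when Dirichlet's theorem on primes selects the identities that suit an element of a given order. The outcome is Theorem \ref{Th:Main}.

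\section{Alternative loops}\label{Sc:Alt}

\noindent A \emph{quasigroup} is a set $Q$ with a multiplication for which all translations $L_x\colon y\mapsto xy$ and $R_x\colon y\mapsto yx$ are bijections of $Q$. A \emph{loop} is a quasigroup with a neutral element $e$. Write $x^2=xx$. A loop is \emph{alternative} if it satisfies the \emph{left} and \emph{right alternative laws}
\[
    x(xy)=x^2y,\qquad (yx)x=yx^2,
\]
that is, if $L_x^2=L_{x^2}$ and $R_x^2=R_{x^2}$. Flexibility is not assumed. Both laws are equivalent to identities of Bol-Moufang type, for instance to $A13$ and $F35$ in the notation of \cite{PV}.

The \emph{right inverse} $x^\rho$ and the \emph{left inverse} $x^\lambda$ are defined by $xx^\rho=e=x^\lambda x$. We say that $x$ has a \emph{two-sided inverse} if $x^\lambda=x^\rho$. For $n\in\Z$, the \emph{left} and \emph{right powers} of $x$ are
\[
    \ell_n(x)=L_x^n(e),\qquad r_n(x)=R_x^n(e).
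\]
Thus $\ell_{-1}(x)=x^\rho$ and $r_{-1}(x)=x^\lambda$. In an alternative loop we have $\ell_{2n}(x)=\ell_n(x^2)$.

Call $(x,y)$ an \emph{inverse pair} if $xy=e$. Every element is the first entry of one inverse pair and the second entry of one.

\begin{lemma}\label{Lm:Pair}
If $(x,y)$ is an inverse pair in an alternative loop, so is $(x^2,y^2)$.
\end{lemma}
\begin{proof}
We have $xy^2=(xy)y=y$, and so $x^2y^2=x(xy^2)=xy=e$.
\end{proof}

Smith's problem asks whether there is a finite alternative loop without two-sided inverses. It originates in \cite{Sm}, is stated as Problem 5.1 by Ormes and Vojt\v{e}chovsk\'y \cite{OV}, and is mentioned again in \cite{PV2}. Following a suggestion of Phillips, Smith constructed an infinite alternative loop without two-sided inverses; see \cite[Section 6]{OV} for a generalization.

The only positive results known to us cover finitely many orders. Smith showed that $x$ has a two-sided inverse if the loop has at most $185$ elements, or if $\ell_n(x)=e$ for some $1\le n\le 63$, and he reports that Kinyon raised $63$ to $97$. (We quote these figures from memory of \cite{Sm}. Nothing below depends on them.)

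The closest earlier work is \cite{OV}. It describes how the alternative laws act on the lengths $(a,b)$ of the two factors of a word in one letter: they double $a$ and $b$ modulo $a+b$. It follows that, for odd $n$, the equality $\ell_n(x)=r_n(x)$ can hold in the free alternative \emph{groupoid} only if $2^j\equiv-1\pmod n$ for some $j$. The same doubling appears in Lemma \ref{Lm:Step2} below. What we add is that, in a loop, calculations passing through $x^\rho$ make this necessary condition sufficient.

\section{Primes}\label{Sc:Primes}

\noindent We need two classical facts, both of which can be found in \cite{IR}.
\begin{enumerate}
\item[(F1)] (Dirichlet) If $a$ and $b\ge1$ are coprime integers, there are infinitely many primes $p\equiv a\pmod b$.
\item[(F2)] If $p\equiv3$ or $5\pmod 8$ is a prime, then $2$ is a quadratic nonresidue modulo $p$, and hence $2^{(p-1)/2}\equiv-1\pmod p$.
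\end{enumerate}
Our use of (F1), to move the index of a symbol to a convenient prime, imitates the treatment of Mennicke symbols in \cite{BMS}. The symbols themselves are built by a Euclidean recursion like the one that produces Christoffel words. No results from either theory are needed.

\section{Systematic notation}\label{Sc:SN}

\noindent Until the end of Section \ref{Sc:Inv}, $Q$ is an alternative loop. Call a pair of integers \emph{admissible} if no odd prime divides both entries. Admissibility is not affected by interchanging the entries, changing the sign of one, adding one to the other, or doubling or halving one. All pairs below arise from an admissible pair by such steps, and we will not check this each time.

For an admissible pair $(m,k)$ with $m\ge1$ we define $[m,k]_x\in Q$, for all $x\in Q$ at once, by recursion on $m$:
\begin{align}
    [1,k]_x&=x,\notag\\
    [m,k]_x&=[m/2,k]_{x^2}&&\text{if $m$ is even},\notag\\
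    [m,k]_x&=[a,-b]_x\,[b,a]_x&&\text{if $m\ge3$ is odd}.\label{Eq:Def}
\end{align}
In \eqref{Eq:Def}, $a$ is the residue of $k$ modulo $m$ and $b=m-a$. Since $m$ and $k$ are coprime in this case, $0<a<m$. Thus $[m,k]_x$ is a product of $m$ copies of $x$, and $k$ selects the bracketing. By construction, \emph{$[m,k]_x$ depends on $k$ only modulo the odd part of $m$}.

The \emph{opposite loop} $Q^{\op}$ has multiplication $u\circ v=vu$. It is alternative, and it has the same squares as $Q$. Its symbols are given by
\begin{equation}\label{Eq:Op}
    [m,k]_x^{\op}=[m,-k]_x.
\end{equation}
This follows by induction on $m$. The cases $m=1$ and $m$ even are immediate. In the situation of \eqref{Eq:Def}, the left-hand side is $[a,b]_x\circ[b,-a]_x=[b,-a]_x[a,b]_x$, which is $[m,-k]_x$ because $-k\equiv b\pmod m$.

We now allow $m$ to have either sign. Given an inverse pair $(x,y)$ and an admissible pair $(m,k)$, let
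\[
    \s mk=\s mk_{x,y}=
    \begin{cases}
        [m,k]_x&\text{if $m>0$},\\
        e&\text{if $m=0$},\\
        [-m,-k]_y&\text{if $m<0$}.
    \end{cases}
\]
We will constantly use the fact that $\s mk$ does not change when a multiple of $m$ is added to $k$. By Lemma \ref{Lm:Pair} and the definition,
\begin{equation}\label{Eq:Double}
    \s{2m}k_{x,y}=\s mk_{x^2,y^2}.
\end{equation}

Table \ref{Tb:Ids} names the identities that we study. In $I(m)$ and $S(m)$, the parameter $k$ runs over all integers with $(m,k)$ admissible. The identity $P(m,n)$ is defined for admissible $(m,n)$. An identity is \emph{valid} if it holds for every inverse pair in every alternative loop.

\begin{table}[ht]
\caption{Identities for an inverse pair}\label{Tb:Ids}
\[
\begin{array}{ccc}
    \text{name}&\text{identity}&\text{meaning}\\
    \hline
    I(m)&\s m{2k}=\s mk&\text{invariance}\\
    S(m)&\s mk^2=\s{2m}k&\text{squaring}\\
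    P(m,n)&\s m{-n}\s nm=\s{m+n}m&\text{product}
\end{array}
\]
\end{table}

\begin{lemma}[Duality]\label{Lm:Dual}\mbox{}
\begin{enumerate}
\item[(i)] $P(m,n)$ is valid if and only if $P(-n,-m)$ is valid.
\item[(ii)] For $a$, $b>0$, $P(a,b)$ is valid if and only if $P(b,a)$ is valid.
\item[(iii)] If $I(m)$ is valid, so are $I(-m)$ and $I(2m)$. The same holds for $S$.
\item[(iv)] For $m>0$, the instance of $I(m)$ with parameter $k$ is valid if and only if the instance with parameter $-k$ is valid. The same holds for $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $(x,y)$ is an inverse pair of $Q$, then $(y,x)$ is an inverse pair of $Q^{\op}$, and \eqref{Eq:Op} gives $\s mk^{\op}_{y,x}=\s{-m}k_{x,y}$. So $P(m,n)$ for $(y,x)$ in $Q^{\op}$ reads
\[
    \s{-n}m\s{-m}{-n}=\s{-m-n}m
\]
in $Q$. The right-hand side equals $\s{-m-n}{-n}$, so this is $P(-n,-m)$. This proves (i).

For $a$, $b>0$, the identity $P(a,b)$ says $[a,-b]_x[b,a]_x=[a+b,a]_x$, and $P(-a,-b)$ says the same about $y$. Hence one is valid if and only if the other is, and (ii) follows from (i).

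In the same way, $I(-m)$ and $S(-m)$ say about one entry of an inverse pair what $I(m)$ and $S(m)$ say about the other. By \eqref{Eq:Double}, $I(2m)$ and $S(2m)$ for $(x,y)$ are $I(m)$ and $S(m)$ for $(x^2,y^2)$. This proves (iii). Part (iv) follows from \eqref{Eq:Op}.
\end{proof}

\section{Rules of inference}\label{Sc:Rules}

\noindent Each alternative law links three of the identities $P$, and squaring the inverse pair links two.

\begin{lemma}\label{Lm:Rules}
Let $(m,n)$ be admissible.
\begin{enumerate}
\item[(L)] Assume that $S(m)$, $I(n)$, $I(2m+n)$ are valid. If two of
\[
    P(m,n),\qquad P(m,m+n),\qquad P(2m,n)
\]
are valid, so is the third.
\item[(R)] Assume that $S(n)$, $I(m)$, $I(m+2n)$ are valid. If two of
\[
    P(m,n),\qquad P(m+n,n),\qquad P(m,2n)
\]
are valid, so is the third.
\item[(D)] If $I(m)$, $I(n)$, $I(m+n)$ and $P(m,n)$ are valid, so is $P(2m,2n)$.
\end{enumerate}
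\end{lemma}
\begin{proof}
Put $\alpha=\s m{-n}$, $\beta=\s nm$ and $\gamma=\s{m+n}m=\s{m+n}{-n}$.

For (L), put $\delta=\s{2m+n}m$. The first two identities read $\alpha\beta=\gamma$ and $\alpha\gamma=\delta$. The third is $\s{2m}{-n}\s n{2m}=\s{2m+n}{2m}$, which under our assumptions reads $\alpha^2\beta=\delta$. As $\alpha^2\beta=\alpha(\alpha\beta)$ and $\alpha$ can be cancelled, any two of these equations imply the third.

For (R), put $\delta=\s{m+2n}{-n}=\s{m+2n}{m+n}$. The first two identities read $\alpha\beta=\gamma$ and $\gamma\beta=\delta$. The third is $\s m{-2n}\s{2n}m=\s{m+2n}{-2n}$, which reads $\alpha\beta^2=\delta$. Now use $\alpha\beta^2=(\alpha\beta)\beta$ and right cancellation.

For (D), note that by \eqref{Eq:Double} the identity $P(2m,2n)$ for $(x,y)$ is
\[
    \s m{-2n}\s n{2m}=\s{m+n}{2m}
\]
for $(x^2,y^2)$. The three invariance identities turn this into $P(m,n)$ for $(x^2,y^2)$.
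\end{proof}

\section{Valid identities}\label{Sc:Valid}

\noindent Call an admissible pair $(m,n)$ \emph{proper} unless $m<0<n$. The excluded pairs cannot be treated, since $P(-1,1)$ says that $yx=e$ and so is refuted by Smith's infinite loop. All others can.

\begin{proposition}\label{Pr:Valid}
The identities $I(m)$ and $S(m)$ are valid for every $m\in\Z$, and $P(m,n)$ is valid for every proper pair $(m,n)$.
\end{proposition}

The proof occupies this section. Define the \emph{size} of $(m,n)$ as the largest of $|m|$, $|n|$, $|m+n|$. We show by induction on $N\ge1$ that $I(m)$ and $S(m)$ are valid for $|m|\le N$, and that $P(m,n)$ is valid for all proper pairs of size at most $N$.

\subsection{Setting up the induction}

Call a proper pair \emph{degenerate} if one of $m$, $n$, $m+n$ is zero. If $m=0$ or $n=0$, then $P(m,n)$ only says that $e$ is neutral. If $m+n=0$, then $m=2^j$ for some $j\ge 0$, and $P(m,n)$ follows from $j$ applications of Lemma \ref{Lm:Pair}. Every proper pair of size $1$ is degenerate, and $I(m)$, $S(m)$ hold by definition for $|m|\le1$. This settles $N=1$.

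Fix $N\ge2$ and assume the claim for $N-1$. By Lemma \ref{Lm:Dual}(iii) and rule (D), we have:
\begin{enumerate}
\item[(H1)] $I(m)$ and $S(m)$ are valid if $|m|<N$, and also if $m$ is even and $|m|<2N$.
\item[(H2)] $P(m,n)$ and $P(2m,2n)$ are valid if $(m,n)$ is proper of size less than $N$.
\end{enumerate}
The nondegenerate proper pairs of size $N$ have one of the forms
\[
    (a,b),\qquad(-b,-a),\qquad(N,-a),\qquad(a,-N),
\]
where $a$, $b>0$ and $a+b=N$. By Lemma \ref{Lm:Dual}, it remains to establish $P(a,b)$, $I(N)$, $P(N,-a)$ and $S(N)$, which we do in this order.

Whenever we apply a rule of Lemma \ref{Lm:Rules}, its assumptions on $I$ and $S$ are supplied by (H1), together with $I(N)$ once that has been proved. The pairs to which we apply (H2) have a positive first entry and so are proper.

\subsection{Positive products}

\begin{lemma}\label{Lm:Step1}
If $(a,b)$ is admissible, $a$, $b>0$ and $a+b=N$, then $P(a,b)$ is valid.
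\end{lemma}
\begin{proof}
For odd $N$ this is the definition \eqref{Eq:Def}. Let $N$ be even. If $a$ and $b$ are even, use (H2). Suppose that both are odd. If $a=b$, then $a=b=1$, and $P(1,1)$ says $xx=x^2$. Otherwise we may assume $a<b$, by Lemma \ref{Lm:Dual}(ii). The pairs $(a,b-a)$ and $(a,(b-a)/2)$ have sizes $b$ and $N/2$, so (H2) gives $P(a,b-a)$ and $P(2a,b-a)$. Rule (L) for $(a,b-a)$ yields $P(a,b)$.
\end{proof}

\begin{lemma}\label{Lm:Step2}
$I(N)$ is valid.
\end{lemma}
\begin{proof}
By (H1) we may assume that $N$ is odd. We must show $\s N{2a}=\s Na$ for $0<a<N$ coprime to $N$. Put $b=N-a$. By Lemma \ref{Lm:Dual}(iv) we may assume $a<b$.

Let $\alpha=\s a{-b}=\s a{a-b}$ and $\beta=\s{b-a}a$. Then $\alpha\beta=\s ba$ by $P(a,b-a)$, which has size $b<N$, and $\alpha\s ba=\s Na$ by Lemma \ref{Lm:Step1}. Hence $\alpha^2\beta=\s Na$. Lemma \ref{Lm:Step1} also applies to $(2a,b-a)$ and gives
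\[
    \s N{2a}=\s{2a}{a-b}\s{b-a}{2a}=\alpha^2\beta,
\]
where the second equality uses $S(a)$ and $I(b-a)$.
\end{proof}

\subsection{Mixed products}

\begin{lemma}\label{Lm:Step3}
If $(N,a)$ is admissible and $0<a<N$, then $P(N,-a)$ is valid.
\end{lemma}
\begin{proof}
Suppose that $N=2c$ is even. The pairs $(c,-a)$ and $(c,c-a)$ have size less than $N$, so rule (L) for $(c,-a)$ yields $P(N,-a)$.

Suppose that $N$ and $a$ are odd. Put $c=(N+a)/2$, so that $a<c<N$. The pair $(c,-a)$ has size $c$, so (H2) gives $P(c,-a)$ and $P(2c,-2a)$. Since $c+(c-a)=N$, Lemma \ref{Lm:Step1} gives $P(c,c-a)$. Rule (L) for $(c,-a)$, which needs $S(c)$, $I(-a)$ and $I(N)$, yields $P(2c,-a)$. Now apply rule (R) to $(2c,-a)$. It needs $S(-a)$, $I(2c)$ and $I(N-a)$, all covered by (H1). From $P(2c,-a)$ and $P(2c,-2a)$ we obtain $P(2c-a,-a)$, which is $P(N,-a)$.

Finally, suppose that $N$ is odd and $a=2d$. By induction on $a$, we may assume that $P(N,-d)$ is valid. The pair $(N-d,-d)$ has size $N-d<N$. Rule (R) for $(N,-d)$, which needs $S(-d)$, $I(N)$ and $I(N-a)$, yields $P(N,-a)$.
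\end{proof}

\subsection{Squares}

\begin{lemma}\label{Lm:Step4}
$S(N)$ is valid.
\end{lemma}
\begin{proof}
By (H1) we may assume that $N$ is odd. Both sides of $S(N)$ depend on $k$ only modulo $N$, so we may take $k=a$ with $0<a<N$. Put $b=N-a$. One of $a$, $b$ is even, and by Lemma \ref{Lm:Dual}(iv) we may assume that $a=2d$. Then $N+b=a+2b=2N-a$ is even and less than $2N$, so $I(N+b)$ is valid by (H1).

Lemma \ref{Lm:Step1} gives $P(a,b)$. The pair $(d,b)$ has size $d+b<N$, so (H2) gives $P(a,2b)$. Rule (R) for $(a,b)$ yields $P(N,b)$.

Let $\alpha=\s Na=\s N{-b}$ and $\beta=\s{-a}N$. Then $\alpha\beta=\s bN$ by $P(N,-a)$, and $\alpha\s bN=\s{N+b}N$ by $P(N,b)$. Therefore
\begin{equation}\label{Eq:Sq1}
    \alpha^2\beta=\s{N+b}N.
\end{equation}
On the other hand, $P(N,-d)$ is valid by Lemma \ref{Lm:Step3}, so rule (D) yields $P(2N,-a)$. This identity says $\s{2N}a\s{-a}{2N}=\s{N+b}{2N}$. By $I(-a)$ and $I(N+b)$, it can be written as
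\begin{equation}\label{Eq:Sq2}
    \s{2N}a\,\beta=\s{N+b}N.
\end{equation}
Cancelling $\beta$ in \eqref{Eq:Sq1} and \eqref{Eq:Sq2} gives $\alpha^2=\s{2N}a$.
\end{proof}

This completes the induction and proves Proposition \ref{Pr:Valid}.

The last lemma shows why we work with inverse pairs. Although $S(N)$ mentions only positive powers of $x$, its proof multiplies both sides by a power of $x^\rho$ and then cancels that power. The step has no analogue in a groupoid.

\section{Left and right powers}\label{Sc:Powers}

\noindent We now translate Proposition \ref{Pr:Valid} into statements about $\ell_n$ and $r_n$.

\begin{lemma}\label{Lm:Powers}
For every $x\in Q$ and $n\ge1$:
\begin{enumerate}
\item[(i)] $\ell_n(x)=[n,1]_x$ and $r_n(x)=[n,-1]_x$,
\item[(ii)] $\ell_{-n}(x)=r_n(x^\rho)$ and $r_{-n}(x)=\ell_n(x^\lambda)$,
\item[(iii)] $r_{1-n}(x)\,\ell_n(x)=x$,
\item[(iv)] $\ell_n(x)=e$ if and only if $r_n(x)=e$.
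\end{enumerate}
\end{lemma}
\begin{proof}
Use the inverse pair $(x,x^\rho)$. For every $j\in\Z$ the pair $(1,j)$ is proper, and $P(1,j)$ says $x\s j1=\s{j+1}1$. Since $\s01=e$, we get $\ell_j(x)=\s j1$ for all $j\in\Z$. This proves the first half of (i), and the second half is the same statement in $Q^{\op}$, by \eqref{Eq:Op}. Next,
\[
    \ell_{-n}(x)=\s{-n}1=[n,-1]_{x^\rho}=r_n(x^\rho),
\]
and the other half of (ii) is the same statement in $Q^{\op}$.

Part (iii) is trivial for $n=1$. For $n\ge2$, the identity $P(n-1,-n)$ for the inverse pair $(x^\lambda,x)$ says
\[
    [n-1,n]_{x^\lambda}\,[n,1-n]_x=x.
\]
By (i) and (ii), the two factors are $\ell_{n-1}(x^\lambda)=r_{1-n}(x)$ and $\ell_n(x)$.

If $\ell_n(x)=e$, then (iii) gives $R_x^{1-n}(e)=x=R_x(e)$, so $R_x^n(e)=e$. The converse follows by passing to $Q^{\op}$.
\end{proof}

\begin{lemma}\label{Lm:Mirror}
Let $n\ge1$. If the odd part of $n$ divides $2^j+1$ for some $j\ge0$, then $\ell_n(x)=r_n(x)$ for all $x\in Q$. In particular, this holds if $n$ is a prime congruent to $3$ or $5$ modulo $8$.
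\end{lemma}
\begin{proof}
By $I(n)$, we have $[n,1]_x=[n,2^j]_x=[n,-1]_x$. Apply Lemma \ref{Lm:Powers}(i). The last assertion follows from (F2).
\end{proof}

\section{Inverses of elements of finite order}\label{Sc:Inv}

\noindent Suppose that $\ell_n(x)=e$ for some $n\ge1$. By Lemma \ref{Lm:Powers}(iv), both sequences $(\ell_j(x))_{j\in\Z}$ and $(r_j(x))_{j\in\Z}$ then have period $n$. We want them to agree at $j=-1$, and we know that they agree at the primes $p\equiv\pm3\pmod8$. When $8$ divides $n$, none of these primes is congruent to $-1$ modulo $n$, so the even case needs a separate argument.

\begin{proposition}\label{Pr:Inverse}
If $x\in Q$ and $\ell_n(x)=e$ for some $n\ge1$, then $x^\lambda=x^\rho$.
\end{proposition}
\begin{proof}
We use induction on $n$. Put $y=x^\rho$ and $z=x^\lambda$.

Suppose that $n$ is odd. By the Chinese remainder theorem and (F1), there is a prime $p$ with $p\equiv-1\pmod n$ and $p\equiv3\pmod8$. Periodicity and Lemma \ref{Lm:Mirror} give
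\[
    y=\ell_{-1}(x)=\ell_p(x)=r_p(x)=r_{-1}(x)=z.
\]

Suppose that $n$ is even. Then $\ell_{n/2}(x^2)=e$, so $x^2$ has a two-sided inverse by induction. By Lemma \ref{Lm:Pair}, its right inverse is $y^2$ and its left inverse is $z^2$. Hence $y^2=z^2$.

By (F1), choose a prime $q\equiv3\pmod8$ that does not divide $n$, and then a prime $p\equiv-q\pmod{8n}$. Note that $p\equiv5\pmod8$. We obtain
\[
    r_q(y)=\ell_{-q}(x)=\ell_p(x)=r_p(x)=r_{-q}(x)=\ell_q(z)=r_q(z).
\]
Here the first and fifth equalities are Lemma \ref{Lm:Powers}(ii), the second and fourth are periodicity, and the third and sixth are Lemma \ref{Lm:Mirror}.

Since $q$ is odd and $y^2=z^2$, the permutations
\[
    R_y^{q-1}=R_{y^2}^{(q-1)/2}\qquad\text{and}\qquad R_z^{q-1}=R_{z^2}^{(q-1)/2}
\]
coincide. This permutation sends $y$ to $r_q(y)$ and $z$ to $r_q(z)$. These images are equal, so $y=z$.
\end{proof}

\section{Distinguishing examples}\label{Sc:DE}

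\noindent We give three examples. The first shows that the condition in Lemma \ref{Lm:Mirror} is necessary. The other two show that Proposition \ref{Pr:Inverse} needs both the finite order and the two alternative laws.

All three are central extensions. Let $G$ and $A$ be abelian groups, and let $f\colon G\times G\to A$ satisfy $f(0,b)=f(a,0)=0$. Then
\[
    (a,s)(b,t)=(a+b,\,s+t+f(a,b))
\]
makes $G\times A$ a loop with neutral element $(0,0)$. Comparing second coordinates shows that the left and right alternative laws amount, respectively, to
\begin{align}
    f(a,b)+f(a,a+b)&=f(a,a)+f(2a,b),\label{Eq:CL}\\
    f(a,b)+f(a+b,b)&=f(b,b)+f(a,2b).\label{Eq:CR}
\end{align}

\begin{example}\label{Ex:Mirror}
An alternative loop of order $9m$, where $m$ is odd and divides no $2^j+1$, in which $\ell_n\ne r_n$ for every $n$ with odd part $m$.

Let $G=\Z_{3m}$, $A=\Z_3$ and $H=mG$. Define $h\colon G\to A$ by $h(mt)=t$, and $h(a)=0$ for $a\notin H$. Let $\chi(a)=1$ if $a$ is congruent to a power of $2$ modulo $m$, and $\chi(a)=0$ otherwise. Then $\chi$ is constant on the cosets of $H$, vanishes on $H$, and satisfies $\chi(2a)=\chi(a)$. Moreover $\chi(1)=1$ and $\chi(-1)=0$. Put
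\begin{align*}
    f(a,b)&=\chi(a)\bigl(h(a+b)-h(b)\bigr)-\chi(-b)h(a)\\
          &=\chi(-b)\bigl(h(a+b)-h(a)\bigr)-\chi(a)h(b).
\end{align*}
The two expressions agree because $h(a+b)\ne0$ implies $\chi(a)=\chi(-b)$. Since $\chi(a)h(a)=0$ for all $a$, we have $f(0,b)=f(a,0)=0$. Since $m$ is odd, $a\notin H$ implies $2a\notin H$, and it follows that $f(a,a)=0$ for all $a$.

To check \eqref{Eq:CL}, use the first expression. If $a\notin H$, both sides equal $\chi(a)(h(2a+b)-h(b))$. If $a\in H$, both sides equal $-2\chi(-b)h(a)$. To check \eqref{Eq:CR}, use the second expression. Both sides equal $\chi(-b)(h(a+2b)-h(a))$ if $b\notin H$, and $-2\chi(a)h(b)$ if $b\in H$.

Let $x=(1,0)$. As $f(1,b)=h(b+1)-h(b)$ and $f(a,1)=0$, we get
\[
    \ell_n(x)=(n,h(n)),\qquad r_n(x)=(n,0).
\]
For $n=2^im$ we have $h(n)=2^i\ne0$ in $\Z_3$.
\end{example}

\begin{example}\label{Ex:Infinite}
An infinite alternative loop without two-sided inverses. The existence of such loops is due to Smith, and we include one for completeness.

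Let $G=A=\Z$. Put $f(a,b)=\min(-a,b)$ if $a<0<b$, and $f(a,b)=0$ otherwise. Write $t^+=\max(t,0)$. Then $f(a,b)=b^+-(a+b)^+$ whenever $a<0$, and $f(a,b)=(-a)^+-(-a-b)^+$ whenever $b>0$. So \eqref{Eq:CL} telescopes for $a<0$, and \eqref{Eq:CR} telescopes for $b>0$. In the remaining cases all terms vanish. We have $(1,0)(-1,0)=(0,0)$ but $(-1,0)(1,0)=(0,1)$.
\end{example}

\begin{example}\label{Ex:Left}
A finite left alternative loop without two-sided inverses. For an earlier example, see \cite{PV2}.

Let $G=\Z_7$ and $A=\Z_2$. Let $\chi$ and $u$ be the indicator functions of $\{1,2,4\}$ and $\{1\}$, and put $f(a,b)=\chi(a)(u(a+b)-u(a)-u(b))$. Both sides of \eqref{Eq:CL} equal $\chi(a)(u(2a+b)-2u(a)-u(b))$. We have $(6,0)(1,0)=(0,0)$ but $(1,0)(6,0)=(0,1)$.
\end{example}

\section{Main result}

\begin{theorem}\label{Th:Main}\mbox{}
\begin{enumerate}
\item[(i)] Every finite alternative loop has two-sided inverses.
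\item[(ii)] More generally, an element $x$ of any alternative loop has a two-sided inverse if $\ell_n(x)=e$ or $r_n(x)=e$ for some $n\ge1$.
\item[(iii)] Let $n\ge1$ have odd part $m$. If $m$ divides $2^j+1$ for some $j\ge0$, the identity $\ell_n(x)=r_n(x)$ holds in all alternative loops. Otherwise it fails in an alternative loop of order $9m$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (ii) is Proposition \ref{Pr:Inverse} combined with Lemma \ref{Lm:Powers}(iv). In a finite loop every permutation $L_x$ has finite order, so (i) follows from (ii). Part (iii) is Lemma \ref{Lm:Mirror} together with Example \ref{Ex:Mirror}.
\end{proof}

\section{Alternative quasigroups and free alternative loops}

\noindent We close with two consequences. The first removes the neutral element from the assumptions. By \cite[Lemma 8.1]{PV}, a left alternative quasigroup has a left neutral element. Dually, a right alternative quasigroup has a right neutral element. When both exist they coincide, and Theorem \ref{Th:Main} applies.

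\begin{corollary}
A finite quasigroup satisfying both alternative laws is a loop with two-sided inverses.
\end{corollary}

The second concerns the variety of alternative loops, taken with multiplication, the two divisions and $e$ as basic operations.

\begin{corollary}
The variety of alternative loops is not generated by its finite members. The free alternative loop on one generator is not residually finite.
\end{corollary}
\begin{proof}
The identity $x^\lambda=x^\rho$ holds in all finite members by Theorem \ref{Th:Main}, and it fails in Example \ref{Ex:Infinite}. Hence the left and right inverses of the free generator are distinct, but they have the same image in every finite quotient.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BMS} H.~Bass, J.~Milnor and J.-P.~Serre, \emph{Solution of the congruence subgroup problem for $SL_n$ $(n\ge3)$ and $Sp_{2n}$ $(n\ge2)$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{33} (1967), 59--137.

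\bibitem{IR} K.~Ireland and M.~Rosen, \emph{A Classical Introduction to Modern Number Theory}, second edition, Graduate Texts in Mathematics 84, Springer, 1990.

\bibitem{OV} N.~Ormes and P.~Vojt\v{e}chovsk\'y, \emph{Powers and alternative laws}, Comment. Math. Univ. Carolin. \textbf{48} (2007), 25--40.

\bibitem{PV} J.~D.~Phillips and P.~Vojt\v{e}chovsk\'y, \emph{The varieties of quasigroups of Bol-Moufang type: an equational reasoning approach}, J. Algebra \textbf{293} (2005), 17--33.

\bibitem{PV2} J.~D.~Phillips and P.~Vojt\v{e}chovsk\'y, \emph{A scoop from groups: equational foundations for loops}, Comment. Math. Univ. Carolin. \textbf{49} (2008), 279--290.

\bibitem{Sm} W.~D.~Smith, \emph{Inclusions among diassociativity-related loop properties}, unpublished manuscript.

\end{thebibliography}

\end{document}
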